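# A short proof of the Raiţă–Spector $L^1$ estimates for elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raiţă and Spector characterized the elliptic operators $A$ and constraints $C$ for which solutions of $Au=f$, $Cf=0$ obey the critical $L^{n/(n-j)}$ and $L^\infty$ estimates with $f\in L^1$. We give a short, self-contained proof of both characterizations. The main step is to subtract from the kernel a term with an arbitrary centre $z$, and then to average over $z$ against $|f|$. The proof does not use Van Schaftingen's duality estimate, slicing, singular integrals or any Sobolev embedding.

## 1. The theorem and its known proofs

Let $V,E,F$ be finite-dimensional real inner product spaces. Let $A(D)=\sum_{|\beta|=k}A_\beta\partial^\beta$ be an operator on $\mathbb R^n$ from $V$ to $E$, with $k\ge1$. Assume it is *elliptic*: the symbol $A(\xi)=\sum A_\beta\xi^\beta$ is injective for $\xi\ne0$. Put
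$$A^\dagger(\xi)=(A(\xi)^*A(\xi))^{-1}A(\xi)^*.$$
Then $A^\dagger(\xi)A(\xi)=I$, and $A(\xi)A^\dagger(\xi)$ is the orthogonal projection onto $\operatorname{im}A(\xi)$.

Let $C(D)$ be a homogeneous constant-coefficient operator from $E$ to $F$. We also allow its components to be homogeneous of different orders. Call $u\in C_c^\infty(\mathbb R^n,V)$ *admissible* if $f=A(D)u$ satisfies $C(D)f=0$. Set
$$\Omega(\xi)=\operatorname{im}A(\xi)\cap\ker C(\xi),\qquad N=\bigcap_{\xi\neq0}\Omega(\xi).$$

**Theorem 1** (Raiţă–Spector [RS, Theorems 1 and 2]). *Let $1\le j\le\min\{k,n\}$, and consider the estimate*
$$\|D^{k-j}u\|_{L^{n/(n-j)}}\le c\,\|A(D)u\|_{L^1}\quad\text{for all admissible }u, \tag{1}$$
*where $n/0=\infty$.*

*(a) If $j<n$, then (1) holds if and only if $N=\{0\}$.*

*(b) If $j=n$, then (1) holds if and only if*
$$\int_{\mathbb S^{n-1}}A^\dagger(\xi)e\otimes\xi^{\otimes(k-n)}\,d\mathcal H^{n-1}(\xi)=0\quad\text{for all }e\in N. \tag{2}$$

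Estimates of this kind go back to Bourgain and Brezis [BB]. For $C=0$, part (a) is due to Van Schaftingen [VS13], and part (b) to Raiţă [R], following Bousquet and Van Schaftingen [BVS].

### Known proofs

The main difficulty is sufficiency in (a). The simplest proof known to me is the one used in [RS], [VS13] and the lecture notes [VS23]. It has four stages.

1. Construct a homogeneous differential operator $L(D)$ with $\ker L(\xi)=\Omega(\xi)$.
2. Reduce the condition $L(D)f=0$ algebraically to a higher-order divergence condition.
3. Under that condition, prove $|\int f\cdot\varphi|\le c\|f\|_1\|\nabla\varphi\|_n$. This is done by slicing into hyperplanes, splitting $\varphi$ on each of them, and applying the Morrey–Sobolev embedding [VS04, VS08].
4. Return to $u$ by duality, the Hörmander–Mikhlin multiplier theorem and the Sobolev inequality.

Stolyarov [S22] found another route, based on heat-flow monotonicity, compactness and a combinatorial argument, and gave shortcuts in [S26]. It yields stronger Besov and Lorentz estimates, but is much longer.

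For (b), [RS] uses the operator $L(D)$, the logarithmic expansion of the fundamental solution, and an integration-by-parts lemma.

### What is new

We replace stages 1 and 2 by one explicit Schwartz function (Lemma 3). We replace stages 3 and 4 by Proposition 2, which is proved with the mean value theorem, Jensen's inequality and Tonelli's theorem. The new observation is that the elementary pointwise bound (4) below, because it holds for every centre $z$, already implies the critical $L^p$ estimate.

The rest uses only basic integration theory and the Fourier transform on the Schwartz class. No result from the references is used. One representation formula gives both directions of both parts of the theorem. As a by-product, the Lebesgue-space form of Stolyarov's more general theorem follows in a few lines (Section 5).

### Credit for ideas

Subtracting a localized kernel with a fixed centre is how Hardy inequalities are proved in [BM] and [BVS]. Comparison of $|f|$ with point masses is central to Stolyarov's work on Maz'ya's nonlinear inequalities [S21b]. For those inequalities, Long and Zou [LZ, §2.3] average over centres in the source and use a dyadic form of identity (6). They work shell by shell and estimate the interaction between scales separately. Proposition 2 needs no such decomposition.

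Our argument for (b) is an explicit form of the Fourier-analytic approach to weak cancellation in [S21a]. The test functions in Section 4 are adapted from [VS13].

**Notation.** We use $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and complexify vector spaces where necessary. Constants implicit in $\lesssim$ depend only on the fixed operators, kernels and exponents.

## 2. The key estimate

**Proposition 2.** *Let $0<a<n$ and $p=n/a$. Let $K$ be a matrix-valued $C^1$ function on $\mathbb R^n\setminus\{0\}$, positively homogeneous of degree $-a$. Let $\Phi:\mathbb R^n\to\operatorname{Lin}(E,E)$ be a Schwartz function with $\Phi(0)=I$. If $f\in L^1(\mathbb R^n,E)$ satisfies*
$$\int\Phi\Big(\frac{z-y}{r}\Big)f(y)\,dy=0\quad\text{for all }z\in\mathbb R^n,\ r>0, \tag{3}$$
*then $\|K*f\|_p\lesssim\|f\|_1$.*

**Proof.** Normalize so that $d\mu=|f(y)|\,dy$ is a probability measure. Put
$$v=K*f,\qquad U(x)=\int\frac{d\mu(z)}{|x-z|^a},\qquad R=R(x,y,z)=|x-z|+|y-z|.$$
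The function $U$ is positive and locally integrable, and $|v|\lesssim U$. We consider only points $x$ with $U(x)<\infty$.

*Step 1: a pointwise bound.* We claim that, for every $z\ne x$,
$$|v(x)|\lesssim\int\frac{|y-z|}{R}\,\frac{d\mu(y)}{|x-y|^a}. \tag{4}$$
Write $r=|x-z|$ and $s=|y-z|$, so that $|x-y|\le R=r+s$. By (3),
$$v(x)=\int\Big[K(x-y)-K(x-z)\,\Phi\Big(\frac{z-y}{r}\Big)\Big]f(y)\,dy.$$

- If $s\le r/2$, the mean value theorem for $K$ and $\Phi$, together with $\Phi(0)=I$, shows that the bracket is $O(sr^{-a-1})$. Here $|x-y|\le R\le 3r/2$.
- If $s>r/2$, the bound $|\Phi(w)|\lesssim|w|^{-a}$ shows that the bracket is $O(|x-y|^{-a}+s^{-a})$. Here $|x-y|\le R\le3s$.

In both cases the bracket is $O(sR^{-1}|x-y|^{-a})$, which proves (4).

*Step 2: averaging over the centre.* For $0<b<n$ and $y\neq z$, the integral
$$J_b=\int_{\mathbb R^n}\frac{|y-z|\,R^{a+b-n-1}}{|x-y|^a\,|x-z|^b}\,dx \tag{5}$$
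does not depend on $y$ and $z$, by translation, rotation and scaling. It is finite, because the singularities at $y$ and $z$ are integrable and the integrand is $O(|x|^{-n-1})$ at infinity.

Suppose first that $p\ge2$. We use Jensen's inequality, the relation $a(p-1)=n-a$, and then (4):
$$|v(x)|^p\lesssim|v(x)|\,U(x)^{p-1}\le\int\frac{|v(x)|}{|x-z|^{n-a}}\,d\mu(z)\lesssim\iint\frac{|y-z|\,R^{-1}}{|x-y|^a|x-z|^{n-a}}\,d\mu(y)\,d\mu(z).$$
Integration in $x$ gives $\int|v|^p\lesssim J_{n-a}$.

Now suppose that $1<p<2$. Let $M(y,z)=\mu\big(B(z,|y-z|)\big)$. This ball lies within distance $R$ of $x$, so $U(x)\ge R^{-a}M(y,z)$. Since $p-2<0$, we get $U(x)^{p-2}\le R^{2a-n}M(y,z)^{p-2}$. Together with (4), this gives
$$|v(x)|^p\lesssim U(x)^{p-2}\int\frac{|v(x)|}{|x-z|^a}\,d\mu(z)\lesssim\iint M(y,z)^{p-2}\,\frac{|y-z|\,R^{2a-n-1}}{|x-y|^a|x-z|^a}\,d\mu(y)\,d\mu(z).$$
For fixed $z$, the function $H(s)=\mu(B(z,s))$ is continuous and increases from $0$ to $1$. Hence
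$$\int M(y,z)^{p-2}\,d\mu(y)=\int_0^\infty H(s)^{p-2}\,dH(s)=\int_0^1t^{p-2}\,dt=\frac1{p-1}. \tag{6}$$
Integrating first in $x$, then in $y$ and $z$, we obtain $\int|v|^p\lesssim J_a/(p-1)$. ∎

## 3. Sufficiency in Theorem 1

Fix a radial function $0\le\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\int_0^\infty\chi(t\xi)\,\frac{dt}t=1$ for $\xi\neq0$. Let $\Pi$ be the orthogonal projection of $E$ onto $N^\perp$.

**Lemma 3.** *There is a Schwartz function $\Phi$ with $\Phi(0)=\Pi$ such that (3) holds for $f=A(D)u$ whenever $u$ is admissible.*

**Proof.** For $\xi\ne0$, the matrix
$$P(\xi)=\big(I-A(\xi)A^\dagger(\xi)\big)+C(\xi)^*C(\xi)$$
is smooth in $\xi$ and is a sum of two symmetric nonnegative matrices. Its kernel is $\Omega(\xi)$, which is constant along rays. Thus the nonnegative matrix $G=\int\chi P\,d\xi$ has kernel $\bigcap_{\chi(\xi)>0}\Omega(\xi)=N$.

Choose a matrix $S$ with $SG=\Pi$, and define $\hat\Phi=\chi SP$. Then $\Phi(0)=SG=\Pi$. If $u$ is admissible, $\hat f(\xi)$ lies in the complexification of $\Omega(\xi)=\Omega(r\xi)$. So $\hat\Phi(r\xi)\hat f(\xi)=0$, which is (3). ∎

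**A representation formula.** Let $u$ be any Schwartz function and let $f=A(D)u$. Then $\widehat{D^{k-j}u}=m\hat f$, where
$$m(\xi)e=(2\pi i)^{-j}A^\dagger(\xi)e\otimes\xi^{\otimes(k-j)}$$
is smooth for $\xi\ne0$ and homogeneous of degree $-j$. Define the Schwartz function $\psi$ by $\hat\psi=\chi m$. The Fourier transform of $t^{j-n}\psi(\cdot/t)$ is $\chi(t\xi)m(\xi)$. Since $m\hat f\in L^1$, Fourier inversion and Fubini's theorem give
$$D^{k-j}u(x)=\int_0^\infty\!\!\int t^{j-n}\,\psi\Big(\frac{x-y}t\Big)f(y)\,dy\,\frac{dt}t. \tag{7}$$

**The case $j<n$.** Put
$$K(x)=\int_0^\infty t^{j-n}\psi(x/t)\,\frac{dt}t.$$
This integral and its $x$-derivatives converge locally uniformly for $x\ne0$. So $K$ is smooth there and homogeneous of degree $j-n$. The same integral with $|\psi|$ in place of $\psi$ is $O(|x|^{j-n})$. Fubini's theorem therefore turns (7) into
$$D^{k-j}u=K*f. \tag{8}$$
If $N=\{0\}$, then $\Phi(0)=I$ in Lemma 3. Proposition 2 with $a=n-j$ now gives (1).

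**The case $j=n$.** In polar coordinates,
$$\psi(0)=\int\chi m\,d\xi=\int_{\mathbb S^{n-1}}m\,d\mathcal H^{n-1}.$$
So (2) says exactly that $\psi(0)$ vanishes on $N$, that is, $\psi(0)=\psi(0)\Pi$. In that case the Schwartz function $\tilde\psi=\psi-\psi(0)\Phi$ vanishes at the origin, and hence $|\tilde\psi(w)|\lesssim\min\{|w|,|w|^{-1}\}$.

For admissible $u$, (3) allows us to replace $\psi$ by $\tilde\psi$ in (7). Therefore
$$|D^{k-n}u(x)|\lesssim\int|f(y)|\int_0^\infty\min\Big\{\frac{|x-y|}t,\frac t{|x-y|}\Big\}\frac{dt}t\,dy=2\|f\|_1.\qquad∎$$

## 4. Necessity in Theorem 1

Assume (1), and let $e\in N$. One would like to test (1) on a solution of $A(D)u=\delta_0e$. Cutting off such a solution can destroy the constraint, so we approximate through a scalar potential.

Let $q(\xi)=\det(A(\xi)^*A(\xi))$. This is an even polynomial, positive for $\xi\ne0$. By Cramer's rule, $qA^\dagger$ is a polynomial, and its degree has the parity of $k$. Thus
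$$\hat u_h=(2\pi i)^{-k}\,\hat h\,qA^\dagger e$$
defines a differential operator $h\mapsto u_h$ with real coefficients, acting on scalar functions.

Since $e\in N$, the Fourier transform of $A(D)u_h$ is $q\hat h\,e$, and $C(D)A(D)u_h=0$. So $u_h$ is admissible for every real $h\in C_c^\infty$. By density of $C_c^\infty$ in the Schwartz class, the inequality in (1) holds for $u_h$ for every real Schwartz function $h$.

For $0<\varepsilon<1$, define $g_\varepsilon$ by
$$\hat g_\varepsilon(\xi)=\int_\varepsilon^{1/\varepsilon}\chi(t\xi)\,\frac{dt}t=\theta(\varepsilon\xi)-\theta(\xi/\varepsilon),\qquad\text{where}\quad\theta(\xi)=1-\int_0^1\chi(t\xi)\,\frac{dt}t.$$
Since $\theta\in C_c^\infty(\mathbb R^n)$, we have $\|g_\varepsilon\|_1\le2\|\check\theta\|_1$.

The function $\hat g_\varepsilon$ is real, even and belongs to $C_c^\infty(\mathbb R^n\setminus\{0\})$. We may therefore take $\hat h=\hat g_\varepsilon/q$. Then $A(D)u_h=g_\varepsilon e$, and by (1) the functions
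$$v_\varepsilon(x):=D^{k-j}u_h(x)=\int_\varepsilon^{1/\varepsilon}t^{j-n}\psi(x/t)e\,\frac{dt}t$$
are bounded in $L^{n/(n-j)}$, uniformly in $\varepsilon$.

If $j=n$, then $v_\varepsilon$ is continuous and $v_\varepsilon(0)=2\log(1/\varepsilon)\,\psi(0)e$. Boundedness forces $\psi(0)e=0$, which is (2).

If $j<n$, then $v_\varepsilon\to Ke$ pointwise off the origin, so $Ke\in L^{n/(n-j)}$ by Fatou's lemma. But $|Ke|^{n/(n-j)}$ is homogeneous of degree $-n$, so it is integrable only if $Ke=0$. By (8), $D^{k-j}u_h=K*(g_\varepsilon e)=0$. Hence $g_\varepsilon e=A(D)u_h=0$, and so $e=0$.

This completes the proof of Theorem 1. ∎

## 5. A by-product

Proposition 2 also gives the sufficiency part of Stolyarov's Hardy–Littlewood–Sobolev theorem [S22], in the form stated in [S26, Theorem 1.1]. We do not recover his Besov and Lorentz refinements, which are not part of Theorem 1.

**Corollary 4.** *Let $\mathcal W$ be a closed subspace of $\mathcal S'(\mathbb R^n,\mathbb R^\ell)$ that is invariant under translations and dilations and contains no $\delta_0e$ with $e\neq0$. For $0<\alpha<n$, the Riesz potential satisfies*
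$$\|I_\alpha f\|_{n/(n-\alpha)}\le c(\mathcal W,\alpha)\|f\|_1\quad\text{for all }f\in\mathcal W\cap L^1.$$

**Proof.** For each $e\neq0$, the Hahn–Banach theorem gives a Schwartz function $\varphi$ that annihilates $\mathcal W$ and has $\varphi(0)\cdot e\ne0$. So the values at $0$ of the Schwartz functions annihilating $\mathcal W$ fill $\mathbb R^\ell$. Choose such functions $\varphi_1,\dots,\varphi_\ell$ whose values at $0$ are the standard basis. Let $\Phi(w)$ be the matrix with rows $\varphi_i(-w)$. Then $\Phi(0)=I$, and (3) holds because $f(z+r\,\cdot)\in\mathcal W$. Apply Proposition 2 with $K(x)=|x|^{\alpha-n}I$. ∎
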